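\documentclass[11pt, letterpaper]{amsart}

\usepackage[parfill]{parskip}
\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage[T1]{fontenc}
\usepackage[text={6.5in, 9in}, centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title[Generic concentration of enstrophy in MHD]{Generic concentration of enstrophy and transfer of energy to small scales in magnetohydrodynamics.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the unforced 3D magnetohydrodynamic equations on the torus, for data which are independent of the coordinate along the mean field. For an open and dense set of smooth data, of any size, the ideal solution either blows up or does the following at all large times $t$: a fixed amount of energy lies at wavenumbers above $ct$, and the vorticity and the current each grow at least like $e^{\lambda t}$, where $\lambda$ is determined by an X-point of the initial field. Both rates are sharp. If the viscosity and resistivity are at most $\mu$, the exponential growth continues up to the size $\mu^{-1/3}$, within a logarithm. All hypotheses concern the initial data. We also obtain generic exponential growth for reduced MHD without symmetry, and growth of enstrophy for an open set of purely planar displacements of a neutral sheet.
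\end{abstract}
\maketitle

\section{Introduction.}

A weakly dissipative plasma is expected to pass its energy to small scales and to gather its current and vorticity on sets of small volume \cite{Bi}. Simulations which start from smooth data show this happening at an exponential rate near the hyperbolic zeros, or X-points, of the magnetic field \cite{SFPM}. Bradshaw and Gruji\'c gave a rigorous form to this picture. They proved that the fluxes of energy \cite{BG1} and of enstrophy \cite{BG2} are positive and nearly constant over a range of physical scales. Their hypotheses are imposed on the solution, and one of them, the smallness of a Taylor or Kraichnan-type scale, says that small scales are already present. The question left open is whether the equations create these scales from typical smooth data.

For the 2D Euler equations the analogous questions are the conjectures of Yudovich and \v Sver\'ak on generic growth and generic loss of compactness (see \cite{DE}). Growth rates are known there for special data \cite{KS} and for open sets near stable steady states \cite{DEJ}. Exponential growth of 3D vorticity has been obtained by letting a chosen planar flow transport a third velocity component \cite{Yu,EM}, and a similar construction produces growing currents in Moffatt's relaxation model \cite{BFV}.

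For MHD, the mechanisms are well understood in the linear theory. Alfv\'en waves on a static sheared field undergo phase mixing \cite{HP,RZ}, and they accumulate exponentially fast on the separatrices of an X-point \cite{BS,MH}. The nonlinear results known to us are of other kinds. They include upper bounds on the thinning of current sheets \cite{CM}, growth over long but finite times near Couette flow \cite{Kn}, obstructions to smooth relaxation \cite{EPS}, and rough solutions built by convex integration \cite{GS}. Anomalous dissipation can be produced with a suitably designed force \cite{BDL}. None of these gives growth for typical smooth data, for which there is no background state to linearize about and no control on the velocity beyond its energy.

This paper answers the question for three-component flows which are invariant along the mean magnetic field. For an open and dense set of smooth data, and for as long as the ideal solution is smooth, we reach two conclusions. (1) A fixed amount of kinetic enstrophy, and a fixed amount of magnetic enstrophy, concentrate on a set of exponentially small area containing an X-point. (2) A fixed amount of energy travels to infinite wavenumber at linear speed, so that the mean energy flux is positive and nearly constant over a range of scales which widens without bound. The rates are those of the linear theory. We further show that (3) exponential growth persists in the viscous and resistive system until a power of the Reynolds number is reached. This holds at every magnetic Prandtl number, and whether or not the ideal solution blows up.

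The starting point is that the axial components of the two Els\"asser fields are transported by two area-preserving flows. We know nothing about either flow. Their \emph{relative} motion, however, is the flow of the initial magnetic field. It is therefore enough to find lower bounds which survive an arbitrary area-preserving change of variables. Resistivity destroys the formula for the relative motion, but the error is small in Hofer's metric unless the current is already large. We exploit this with the commutator argument that Entov and Polterovich \cite{EP} used to prove $C^0$-rigidity of the Poisson bracket (see also \cite{CV}).

Two limitations should be stated. We prove nothing for non-symmetric data in the full 3D system, and the axial components, on which the proofs rest, do not act back on the planar ones. Section 7 makes partial progress on both points. It removes the symmetry in the reduced MHD model, and it uses a different, monotonicity argument to obtain growth for purely planar flows.

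\section{Hofer's Norm and Poisson Brackets.}

This section collects the facts from symplectic geometry that are needed for the dissipative problem. Let $\T^d=(\R/2\pi\Z)^d$. On $\T^2$ we write $\nabla^\perp=(-\partial_2,\partial_1)$ and $\{A,B\}=\nabla^\perp A\cdot\nabla B$. A diffeomorphism is \emph{Hamiltonian} if it is the time-$\tau$ map of a field $\nabla^\perp H_t$, with $H$ smooth on $\T^2\times[0,\tau]$. If $H$ does not depend on time, its flow is denoted by $\varphi_H^s$.

\begin{definition}
The \emph{Hofer norm} $\|\chi\|$ of a Hamiltonian diffeomorphism $\chi$ is the infimum of $\int_0^\tau \osc H_t\,dt$ over all $H$ which generate it. We put $d(\chi,\chi')=\|\chi^{-1}\chi'\|$.
\end{definition}

We use three properties of this norm \cite{Ho,Po}. The first two are elementary. The third is the energy-capacity inequality of Lalonde and McDuff \cite{LM}.
\begin{itemize}
\item[(H1)] The distance $d$ is invariant under left and right multiplication.
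\item[(H2)] If $H$ and $H'$ generate $\chi$ and $\chi'$ on $[0,\tau]$, then $d(\chi,\chi')\le\int_0^\tau\osc(H_t-H'_t)\,dt$.
\item[(H3)] If $D$ is a smoothly embedded closed disc and $\chi(D)\cap D=\emptyset$, then $\|\chi\|\ge|D|/2$.
\end{itemize}

The next lemma bounds the commutator $[\varphi,\varphi']=\varphi\varphi'\varphi^{-1}\varphi'^{-1}$ of two flows in terms of the bracket of any nearby pair of functions.

\begin{lemma}\label{lem:comm}
Let $F,G,A,B$ be smooth on $\T^2$, let $\chi$ be Hamiltonian, and let $s>0$. Then
\[
\big\|[\varphi_F^s,\varphi_G^s]\big\|\le 2s^2\|\{A,B\}\|_\infty+4s\|A-F\|_\infty+4s\|B-G\circ\chi\|_\infty+4\|\chi\|.
\]
\end{lemma}

\begin{proof}
The map $\varphi_A^s\varphi_B^s\varphi_A^{-s}$ is the time-$s$ map of $B\circ\varphi_A^{-s}$, and this function differs from $B$ by at most $s\|\{A,B\}\|_\infty$. By (H1) and (H2), $\|[\varphi_A^s,\varphi_B^s]\|\le2s^2\|\{A,B\}\|_\infty$. Since $\varphi^s_{G\circ\chi}=\chi^{-1}\varphi_G^s\chi$, the same properties give
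\[
d(\varphi_A^s,\varphi_F^s)\le2s\|A-F\|_\infty,\qquad d(\varphi_B^s,\varphi_G^s)\le2s\|B-G\circ\chi\|_\infty+2\|\chi\|.
\]
By (H1), a commutator is a $2$-Lipschitz function of each of its entries. The lemma follows.
\end{proof}

\section{Concentration and Cascade.}

We consider the MHD system on $\T^3$ with viscosity $\nu\ge0$ and resistivity $\eta\ge0$,
\begin{equation}\label{eq:mhd}
\begin{aligned}
\partial_tu+u\cdot\nabla u+\nabla p&=b\cdot\nabla b+\nu\Delta u,\\
\partial_tb+u\cdot\nabla b&=b\cdot\nabla u+\eta\Delta b,\qquad \nabla\cdot u=\nabla\cdot b=0.
\end{aligned}
\end{equation}
The vorticity and current are $\omega=\nabla\times u$ and $j=\nabla\times b$. Let $\mathcal X$ be the space of smooth divergence-free data which do not depend on $x_3$ and whose mean magnetic field is a multiple, possibly zero, of $e_3$. It carries the $C^\infty$ topology. The corresponding solutions have the form
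\[
u=(v,u_3),\qquad b=(h,b_3),\qquad h=\nabla^\perp\psi,
\]
and we regard them as functions on $\T^2$. The pair $(v,h)$ solves the planar MHD equations. The flux function $\psi$ and the axial Els\"asser fields $\theta^\pm=u_3\pm b_3$ satisfy
\begin{align}
\label{eq:psi}(\partial_t+v\cdot\nabla)\psi&=\eta\Delta\psi=\eta j_3,\\
\label{eq:theta}\big(\partial_t+(v\mp h)\cdot\nabla\big)\theta^\pm&=\nu\Delta u_3\pm\eta\Delta b_3 .
\end{align}
The planar parts of $\omega$ and $j$ have lengths $|\nabla u_3|$ and $|\nabla b_3|$.

If $\nu,\eta>0$, the solution is smooth for all time, by the planar theory of \cite{ST} and the linearity of \eqref{eq:theta}. In the ideal case, $\nu=\eta=0$, it is smooth and conserves energy on a maximal interval $[0,T_*)$. If $T_*$ is finite, then $\|\omega\|_\infty+\|j\|_\infty$ is not integrable on this interval \cite{CKS}.

Write $f=\theta^+(0)$ and $g=\theta^-(0)$, and let $\Phi_t$ be the flow of $h_0=\nabla^\perp\psi_0$. We make two assumptions on the data.

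\begin{itemize}
\item[(A1)] {\bf An X-Point.} The function $\psi_0$ has a nondegenerate saddle $x_*$, which is the only critical point on its level set. If $e_u$ and $e_s$ are eigenvectors of $\nabla h_0(x_*)$ for the eigenvalues $\lambda>0$ and $-\lambda$, then
\[
e_u\cdot\nabla f(x_*)\ne0,\qquad e_s\cdot\nabla g(x_*)\ne0.
\]
\item[(A2)] {\bf Magnetic Shear.} The field $h_0$ has a periodic orbit at which the derivative of the period with respect to the value of $\psi_0$ is nonzero. The restrictions of $f$ and $g$ to this orbit have only nondegenerate critical points.
\end{itemize}

\begin{remark}
These assumptions define an \emph{open and dense} subset of $\mathcal X$. Both persist under $C^3$-small changes of $\psi_0$, $f$ and $g$. For density, note that these three functions can be chosen independently. Morse functions with distinct critical values are dense, and on $\T^2$ each of them has a saddle. The periods of the closed orbits which approach its separatrix tend to infinity, so the period has nonzero derivative at one of them. A small change of $f$ and $g$ then gives the remaining conditions. Nothing is required of the planar velocity or of the size of the data.
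\end{remark}

Below, $c$, $C$, $t_0$ and $\mu_0$ are positive constants which depend only on the initial data. We denote by $P_{>K}$ the projection onto Fourier modes with $|k|>K$. Our first result concerns the ideal system.

\begin{theorem}\label{thm:ideal}
Let $\nu=\eta=0$, and let the data in $\mathcal X$ satisfy (A1) and (A2). The following hold for every $t$ with $t_0\le t<T_*$.
\begin{itemize}
\item[(a)] There is a set $D_t$, containing a zero of $h(t)$, such that
\[
|D_t|\le Ce^{-2\lambda t},\qquad \int_{D_t}|\omega|^2\,dx\ge c,\qquad\int_{D_t}|j|^2\,dx\ge c.
\]
In particular, $\|\omega(t)\|_q$ and $\|j(t)\|_q$ are both at least $ce^{\lambda(1-2/q)t}$ for $2\le q\le\infty$.
\item[(b)] We have $\|P_{>ct}(u,b)(t)\|_2\ge c$. In particular, the total enstrophy is at least $ct^2$, and a global orbit is never precompact in $L^2$.
\end{itemize}
\end{theorem}

For the dissipative system it is useful to separate the axial and planar parts of $\omega$ and $j$. Put
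\[
L_\parallel(t)=1+\sup_{s\le t}\big(\|\omega_3(s)\|_\infty+\|j_3(s)\|_\infty\big),\qquad
L_\perp(t)=\sup_{s\le t}\big(\|\nabla u_3(s)\|_\infty+\|\nabla b_3(s)\|_\infty\big).
\]

\begin{theorem}\label{thm:diss}
Let the data in $\mathcal X$ satisfy (A1), and let $0<\nu,\eta\le\mu\le\mu_0$. For every $t\ge0$,
\begin{equation}\label{eq:fine}
L_\perp(t)\ge c\min\Big\{e^{\lambda t},\ \big(\mu L_\parallel(t)\big)^{-1/2}|\log\mu|^{-2}\Big\},
\end{equation}
and consequently
\begin{equation}\label{eq:coarse}
\sup_{s\le t}\big(\|\omega(s)\|_\infty+\|j(s)\|_\infty\big)\ge c\min\Big\{e^{\lambda t},\ \mu^{-1/3}|\log\mu|^{-4/3}\Big\}.
\end{equation}
\end{theorem}

\begin{remark}
The rates are sharp in the following sense. Take $v_0=0$ and $\psi_0=\cos x_1+2\cos x_2$, so that $\lambda=\sqrt2$. The ideal planar solution is static and $\theta^\pm(t)=\theta^\pm(0)\circ\Phi_{\pm t}$. Measuring tangent vectors in the norm $(\xi_1^2+2\xi_2^2)^{1/2}$ gives $|\nabla\Phi_t|\le Ce^{\lambda|t|}$, which matches (a) for $q=\infty$. Away from the separatrices $\nabla\Phi_t$ grows at most linearly, so the energy above $K(t)$ tends to zero whenever $K(t)/t\to\infty$. This matches (b).

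If $\nu=\eta=\mu$ in this example, then $L_\parallel$ is bounded and parabolic smoothing gives $L_\perp\le C\mu^{-1/2}$. Thus \eqref{eq:fine} is sharp up to the logarithm, and it yields the Sweet--Parker length $\mu^{1/2}$ whenever the axial current and vorticity stay bounded. We do not know whether the exponent $1/3$ in \eqref{eq:coarse} can be raised to $1/2$.
\end{remark}

Section 4 contains a representation of the ideal solution and three lemmas which involve only the initial data. The theorems are deduced in Section 5.

\section{Bounds.}

We begin with the Lagrangian form of the axial equations. It is the classical statement that Alfv\'en waves travel along frozen-in field lines.

\begin{lemma}\label{lem:rep}
Let $\nu=\eta=0$, and let $X_t$ be the flow of $v$. For $t<T_*$,
\begin{equation}\label{eq:rep}
\psi(t)\circ X_t=\psi_0,\qquad\theta^+(t)\circ X_t=f\circ\Phi_t,\qquad\theta^-(t)\circ X_t=g\circ\Phi_{-t}.
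\end{equation}
\end{lemma}

\begin{proof}
The first identity is \eqref{eq:psi}. Since $X_t$ preserves area and orientation, it preserves Poisson brackets. Hence \eqref{eq:theta} becomes
\[
\partial_t(\theta^\pm\circ X_t)=\pm\{\psi,\theta^\pm\}\circ X_t=\pm h_0\cdot\nabla(\theta^\pm\circ X_t).\qedhere
\]
\end{proof}

We next examine the right sides of \eqref{eq:rep} near the X-point. By the isochore Morse lemma \cite{CdVV}, there are smooth coordinates $(x,y)$ centered at $x_*$, preserving area and orientation, in which $\psi_0$ is a smooth function of $xy$. After a quarter turn if necessary, the flow in this chart is
\begin{equation}\label{eq:normal}
\Phi_t(x,y)=\big(e^{\Lambda(xy)t}x,\ e^{-\Lambda(xy)t}y\big),
\end{equation}
with $\Lambda$ smooth and $\Lambda(0)=\lambda$. Let $S_t(x,y)$ be the point with coordinates $e^{-\lambda t}(x,y)$. The map $S_t$ is defined on any given bounded subset of $\R^2$ once $t$ is large, and it multiplies areas by $e^{-2\lambda t}$.

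\begin{lemma}\label{lem:zoom}
Assume (A1). There are smooth functions $F$ and $G$ on $\R$ such that, as $t\to\infty$,
\[
f\circ\Phi_t\circ S_t(x,y)\to F(x),\qquad g\circ\Phi_{-t}\circ S_t(x,y)\to G(y)
\]
in $C^\infty_{loc}(\R^2)$. Moreover $F'(0)\ne0$, $G'(0)\neq0$, $F(\pm\infty)=F(0)$ and $G(\pm\infty)=G(0)$.
\end{lemma}

\begin{proof}
Parametrize the unstable manifold of $x_*$ by $\gamma(x)=\Phi_{t_1}(e^{-\lambda t_1}x,0)$, which does not depend on $t_1$ when $t_1$ is large. Given $R$, fix $t_1$ so that the square $|x|,|y|\le2Re^{-\lambda t_1}$ lies in the chart. On $[-R,R]^2$, the function $t\,(\Lambda(e^{-2\lambda t}xy)-\lambda)$ tends to zero with all its derivatives. By \eqref{eq:normal},
\[
\Phi_{t-t_1}\circ S_t(x,y)\to(e^{-\lambda t_1}x,0)
\]
smoothly on this square. Applying $f\circ\Phi_{t_1}$ gives the first limit, with $F=f\circ\gamma$. By (A1), $F'(0)\ne0$.

The level set of $\psi_0$ through $x_*$ is compact. With $x_*$ removed, it is a one-dimensional manifold on which $h_0$ does not vanish. Each unstable branch is a noncompact component of this manifold, so its other end also tends to $x_*$. Hence $F(\pm\infty)=f(x_*)=F(0)$. The statements about $G$ follow by reversing time.
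\end{proof}

The two waves therefore cross at the scale $e^{-\lambda t}$, and their bracket has size $e^{2\lambda t}$. The next lemma shows that this survives errors which are small only in the uniform norm and in Hofer's norm.

\begin{lemma}\label{lem:rigid}
Assume (A1). For $t\ge t_0$, all smooth $A,B$ and all Hamiltonian $\chi$,
\[
c\le e^{-2\lambda t}\|\{A,B\}\|_\infty+\|A-f\circ\Phi_t\|_\infty+\|B-g\circ\Phi_{-t}\circ\chi\|_\infty+e^{2\lambda t}\|\chi\|.
\]
\end{lemma}

\begin{proof}
Put $s=e^{-2\lambda t}$. After conjugation by $S_t$, the time-$s$ maps of $f\circ\Phi_t$ and $g\circ\Phi_{-t}$ become the time-one maps of the rescaled functions in Lemma \ref{lem:zoom}. These maps and their inverses therefore converge, locally uniformly, to the shears
\[
\varphi(x,y)=(x,\,y+F'(x)),\qquad\varphi'(x,y)=(x-G'(y),\,y)
\]
and their inverses. If the shears commuted, we would have $F'(x-G'(0))=F'(x)$ for all $x$. A function with a periodic derivative and a finite limit at infinity is constant, and this contradicts $F'(0)\ne0$.

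So $[\varphi,\varphi']$ moves some closed disc $D\subset\R^2$ off itself. For large $t$, the commutator $[\varphi^s_{f\circ\Phi_t},\varphi^s_{g\circ\Phi_{-t}}]$ then moves $S_t(D)$ off itself. By (H3), its norm is at least $s|D|/2$. Apply Lemma \ref{lem:comm} and divide by $s$.
\end{proof}

We turn to (A2). A neighborhood of the periodic orbit is an annulus $\mathcal A$ with coordinates $(\alpha,\sigma)\in\R/\Z\times I$, where $I=(\sigma_0-r,\sigma_0+r)$, in which
\[
\psi_0=\sigma,\qquad\Phi_t(\alpha,\sigma)=(\alpha+t\Omega(\sigma),\sigma).
\]
The orbit is $\sigma=\sigma_0$. For small $r$ we have $c\le|\Omega'|\le C$ on $I$. By \eqref{eq:rep}, the values taken by $(\theta^+,\theta^-)(t)$ on the field line labelled $\sigma$ form the curve $\mathcal L(t\Omega(\sigma),\sigma)$, where
\[
\mathcal L(\tau,\sigma)=\big\{\big(f(\alpha+\tau,\sigma),\,g(\alpha-\tau,\sigma)\big):\alpha\in\R/\Z\big\}\subset\R^2.
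\]
At large times, no point of the plane is close to all of these curves, even over a short range of $\sigma$.

\begin{lemma}\label{lem:curves}
Assume (A2), and let $r$ be small. There is $\kappa>0$ such that, for every $w\in\R^2$, every interval $J\subset I$ and every $t>0$,
\[
\big|\big\{\sigma\in J:\dist\big(w,\mathcal L(t\Omega(\sigma),\sigma)\big)\ge\kappa\big\}\big|\ge c|J|-C/t.
\]
\end{lemma}

\begin{proof}
The function $\delta(w,\tau,\sigma)=\dist(w,\mathcal L(\tau,\sigma))$ is Lipschitz, and it is $1$-periodic in $\tau$. By (A2), $f(\cdot,\sigma_0)$ and $g(\cdot,\sigma_0)$ take each value finitely many times. For fixed $w$, therefore, $\delta(w,\tau,\sigma_0)$ vanishes for only finitely many $\tau$ modulo $1$. The function $\max_\tau\delta(w,\tau,\sigma_0)$ is thus positive and continuous in $w$, and it tends to infinity with $|w|$. Call its minimum $2\kappa$.

If $r$ is small, then for each $w$ there is $\tau_w$ such that $\delta(w,\tau,\sigma)\ge\kappa$ whenever $\sigma\in I$ and $\dist(\tau-\tau_w,\Z)\le r$. The interval $t\Omega(J)$ contains at least $ct|J|-1$ complete periods. Each of them contributes a set of $\sigma$ of measure at least $c/t$.
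\end{proof}

\section{Proofs of the Main Results.}

\begin{proof}[Proof of Theorem \ref{thm:ideal}(a)]
By Lemma \ref{lem:zoom}, each of the functions $F$, $G$ and $-G$ attains a maximum which is strictly larger than its limit at infinity. Hence, for large $R$, there are numbers $m_\pm$ with
\[
\max_{\partial Q}\big(F(x)\pm G(y)\big)<m_\pm<\max_{Q}\big(F(x)\pm G(y)\big),\qquad Q=[-R,R]^2.
\]
Let $D_t=X_t(S_t(Q))$. Its area is $4R^2e^{-2\lambda t}$, and it contains the zero $X_t(x_*)$ of $h(t)$. By Lemmas \ref{lem:rep} and \ref{lem:zoom},
\[
2u_3(t)\circ X_t\circ S_t\quad\text{and}\quad2b_3(t)\circ X_t\circ S_t
\]
differ on $Q$ from $F(x)+G(y)$ and $F(x)-G(y)$ by an amount which depends only on the data and on $t$, and which tends to zero as $t\to\infty$.

Let $W=(2b_3(t)-m_-)_+$ on $D_t$, and $W=0$ elsewhere. For $t\ge t_0$, this function vanishes near $\partial D_t$, so it is Lipschitz on $\T^2$. It exceeds a fixed positive constant on a fixed fraction of $D_t$, so $\|W\|_2\ge ce^{-\lambda t}$. Since $W$ vanishes on at least half of $\T^2$, the Sobolev--Poincar\'e inequality gives
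\[
ce^{-\lambda t}\le\|W\|_2\le C\|\nabla W\|_1\le C|D_t|^{1/2}\Big(\int_{D_t}|\nabla b_3|^2\,dx\Big)^{1/2}.
\]
This is the bound for $j$. The bound for $\omega$ is obtained in the same way from $u_3$ and $m_+$. The $L^q$ bounds follow from H\"older's inequality on $D_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ideal}(b)]
Fix $t$ and put $\Theta=(\theta^+,\theta^-)(t)$. Divide $\T^2$ into $n^2$ equal squares. Let $E_n$ be the operator which replaces a function by its average on each square, and let
\[
\mathcal B=\{|\Theta-E_n\Theta|\ge\kappa\}.
\]
We show that $\mathcal B$ has area bounded below when $n$ is a small multiple of $t$.

Let $\zeta_0=r-|\psi_0-\sigma_0|$ on $\mathcal A$ and $\zeta_0=0$ elsewhere, and put $\zeta=\zeta_0\circ X_t^{-1}$. Consider a horizontal or vertical segment $S$ which crosses one of the squares, and suppose that $\osc_S\zeta>0$. Start at a point where $\zeta|_S$ is largest, and move along $S$ towards a minimum point until the minimum is first reached. Before that moment $\zeta>0$, so we remain in $X_t(\mathcal A)$, where $\zeta=r-|\psi-\sigma_0|$. The values of $\psi$ on this piece of $S$ therefore fill an interval $J\subset I$ with $|J|\ge\osc_S\zeta$.

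Apply Lemma \ref{lem:curves}, with $w$ the average of $\Theta$ on the square. If the value of $\psi$ at a point of our piece belongs to the set in that lemma, then the point belongs to $\mathcal B$. Hence
\[
\int_{S\cap\mathcal B}|\nabla\psi|\,dl\ge c\,\osc_S\zeta-C/t.
\]
This is trivially true if $\osc_S\zeta=0$. Summing over the $n$ segments which make up a horizontal or vertical circle $\ell$, we obtain
\begin{equation}\label{eq:circle}
\int_{\ell\cap\mathcal B}|\nabla\psi|\,dl\ge c\,\osc_\ell\zeta-Cn/t.
\end{equation}

For any two points $x,x'\in\T^2$, the difference $|\zeta(x)-\zeta(x')|$ is at most the oscillation on the horizontal circle through $x$ plus the oscillation on the vertical circle through $x'$. Also,
\[
\iint|\zeta(x)-\zeta(x')|\,dx\,dx'=\iint|\zeta_0(x)-\zeta_0(x')|\,dx\,dx'>0,
\]
because $X_t$ preserves area. Integrating \eqref{eq:circle} over both families of circles thus gives
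\[
\int_{\mathcal B}|\nabla\psi|\,dx\ge c-Cn/t.
\]
Choose $n=\lfloor c_1t\rfloor$ with $c_1$ small. The norm $\|\nabla\psi\|_2$ is bounded by the conserved energy, so the Cauchy--Schwarz inequality gives $|\mathcal B|\ge c$. Therefore $\|\Theta-E_n\Theta\|_2\ge c_2>0$.

Finally, $1-E_n$ is an orthogonal projection. Applying Poincar\'e's inequality on each square to the low frequencies of $\Theta$, we find
\[
c_2\le\|(1-E_n)\Theta\|_2\le\|P_{>K}\Theta\|_2+\frac{CK}{n}\|\Theta\|_2.
\]
Taking $K$ to be a sufficiently small multiple of $t$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diss}]
Fix $t$, omit it from $L_\parallel$ and $L_\perp$, and put
\[
R=(\mu L_\parallel)^{-1/2}|\log\mu|^{-2},\qquad m=\min\{e^{\lambda t},R\}.
\]
Let $t_0$ be as in Lemma \ref{lem:rigid}. If $m\le e^{\lambda t_0}$, then \eqref{eq:fine} holds because $L_\perp\ge L_\perp(0)>0$. Otherwise define $\tau$ by $e^{\lambda\tau}=m$. Then $t_0\le\tau\le t$, $\tau\le C|\log\mu|$ and $\mu L_\parallel\le1$. Let $Y^\pm_s$ be the flows of $v\mp h$.

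\emph{The waves are nearly transported.} Let $\theta^\pm_\ell$ be a standard mollification of $\theta^\pm$ at the scale $\ell=(\mu/L_\parallel)^{1/2}$, which lies in $[\mu,\mu^{1/2}]$. The fields $z=v\mp h$ are divergence-free and have curl at most $L_\parallel$. By the log-Lipschitz estimate,
\[
|z(x)-z(x-y)|\le CL_\parallel\,\ell\,|\log\mu|\qquad\text{for }|y|\le\ell.
\]
If $\rho_\ell$ denotes the mollifier, \eqref{eq:theta} gives
\[
(\partial_t+z\cdot\nabla)\theta_\ell^\pm=(\nu\Delta u_3\pm\eta\Delta b_3)_\ell+\int\rho_\ell(y)\,\big(z(x)-z(x-y)\big)\cdot\nabla\theta^\pm(x-y)\,dy.
\]
The right side is at most $CL_\perp(\mu/\ell+L_\parallel\ell|\log\mu|)$, and $|\theta^\pm-\theta_\ell^\pm|\le L_\perp\ell$. Integrating along $Y^\pm$ up to time $\tau$, we obtain
\begin{equation}\label{eq:transport}
\|\theta^+(\tau)\circ Y_\tau^+-f\|_\infty+\|\theta^-(\tau)\circ Y_\tau^--g\|_\infty\le CL_\perp/R\le CL_\perp/m.
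\end{equation}

\emph{The relative motion is nearly that of the initial field.} The maps $Y_s=(Y_s^-)^{-1}\circ Y_s^+$ form the flow of the pull-back of $-2h$ by $Y_s^-$. They are therefore generated by the Hamiltonian $-2\psi(s)\circ Y_s^-$. Since $h\cdot\nabla\psi=0$, equation \eqref{eq:psi} gives
\[
\|\psi(s)\circ Y_s^--\psi_0\|_\infty\le\mu L_\parallel s.
\]
Put $\chi=\Phi_\tau\circ Y_\tau\circ\Phi_\tau$. By (H1) and (H2),
\begin{equation}\label{eq:hofer}
\|\chi\|=d(Y_\tau,\Phi_{-2\tau})\le2\mu L_\parallel\tau^2\le Cm^{-2}|\log\mu|^{-2}.
\end{equation}

\emph{Conclusion.} Let
\[
A=\theta^+(\tau)\circ Y^+_\tau\circ\Phi_\tau,\qquad B=\theta^-(\tau)\circ Y^+_\tau\circ\Phi_\tau.
\]
The same area-preserving map appears in both, so $\|\{A,B\}\|_\infty=\|\{\theta^+,\theta^-\}(\tau)\|_\infty\le L_\perp^2$. We also have $Y_\tau^+\circ\Phi_\tau=Y_\tau^-\circ\Phi_{-\tau}\circ\chi$. Hence \eqref{eq:transport} bounds both $A-f\circ\Phi_\tau$ and $B-g\circ\Phi_{-\tau}\circ\chi$. Lemma \ref{lem:rigid} at time $\tau$, together with \eqref{eq:hofer}, now gives
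\[
c\le(L_\perp/m)^2+CL_\perp/m+C|\log\mu|^{-2}.
\]
For $\mu\le\mu_0$ the last term is at most $c/2$, and \eqref{eq:fine} follows.

Let $L$ be the left side of \eqref{eq:coarse}. It is bounded below by its positive initial value, so $L_\perp\le L$ and $L_\parallel\le CL$. By \eqref{eq:fine}, either $L\ge ce^{\lambda t}$ or $L^{3/2}\ge c\mu^{-1/2}|\log\mu|^{-2}$. This is \eqref{eq:coarse}.
\end{proof}

\section{Energy Flux.}

Theorem \ref{thm:ideal}(b) can be restated as a cascade law. The inertial flux of energy through the wavenumber $K$ is
\[
\Pi_K=\int(b\cdot\nabla b-u\cdot\nabla u)\cdot P_{>K}u+(b\cdot\nabla u-u\cdot\nabla b)\cdot P_{>K}b\ dx.
\]
We denote its average over $[0,t]$ by $\langle\Pi_K\rangle_t$. The following is a Fourier-space counterpart of the two-sided flux bounds in \cite{BG1,BG2}, with no hypothesis on the scales present in the solution.

\begin{corollary}
Under the assumptions of Theorem \ref{thm:ideal}, there is $K_0$, depending only on the data, such that
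\[
\frac ct\le\langle\Pi_K\rangle_t\le\frac Ct\qquad\text{whenever }t_0\le t<T_*\text{ and }K_0\le K\le ct.
\]
In particular, the mean fluxes through any two wavenumbers in this range are positive and comparable. For each such $t$, the same bounds hold for \eqref{eq:mhd} when $\nu$ and $\eta$ are sufficiently small.
\end{corollary}

\begin{proof}
In the ideal case,
\[
2t\langle\Pi_K\rangle_t=\|P_{>K}(u,b)(t)\|_2^2-\|P_{>K}(u,b)(0)\|_2^2.
\]
The first term is bounded above by conservation of energy, and below by Theorem \ref{thm:ideal}(b). The second is as small as we wish when $K_0$ is large. For the last assertion, recall that on the torus the dissipative solutions converge to the ideal one in $C([0,t];H^3)$ as $\nu,\eta\to0$, by the usual energy estimates. The fluxes then converge uniformly in $K$.
\end{proof}

\section{Reduced MHD and Planar Flows.}

\subsection*{Reduced MHD without symmetry}
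Anisotropic fluctuations about a strong mean field are described by reduced MHD together with its slow modes \cite{Sch}. The unknowns $v$, $h=\nabla^\perp\psi$, $u_3$ and $b_3$ now depend on all three coordinates of $\T^3$. Let $\nabla$ continue to denote the planar gradient, and put $D_t=\partial_t+v\cdot\nabla$ and $D_b=\partial_3+h\cdot\nabla$. The ideal incompressible system is
\begin{equation}\label{eq:rmhd}
D_tv+\nabla p=D_bh,\qquad D_th=D_bv,\qquad\nabla\cdot v=0,\qquad D_tu_3=D_bb_3,\qquad D_tb_3=D_bu_3.
\end{equation}
As usual, $v$ has zero mean on each horizontal plane.

\begin{theorem}
For an open and dense set of smooth data on $\T^3$, there is $\lambda>0$ such that the solution of \eqref{eq:rmhd} satisfies
\[
\|\nabla u_3(t)\|_\infty\|\nabla b_3(t)\|_\infty\ge ce^{2\lambda t}
\]
for all $t\ge t_0$ in its interval of smooth existence.
\end{theorem}

\begin{proof}
Let $X_t$ be the flow of $(v,0)$, and let $\Phi_t$ be the flow of $(h_0,1)$. The second equation in \eqref{eq:rmhd} says that $D_t$ and $D_b$ commute. Hence the last two identities in \eqref{eq:rep} remain valid. Since $X_t$ preserves area on each horizontal plane,
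\[
2\{b_3,u_3\}\circ X_t=\{f\circ\Phi_t,\,g\circ\Phi_{-t}\}.
\]

The return map of $\Phi$ to the plane $x_3=0$ is Hamiltonian, so it has a fixed point \cite{CZ}. For an open and dense set of $\psi_0$, all its fixed points are nondegenerate. Their indices add up to zero by the Lefschetz formula. One of them therefore has index $-1$, and its multipliers are $e^{\pm2\pi\lambda}$ with $\lambda>0$. Let $\gamma(s)$, with $s=x_3$, be the corresponding closed field line. By Floquet theory, there are periodic horizontal vectors $e_\pm(s)$ along $\gamma$ with $\det(e_+,e_-)=1$ and
\[
D\Phi_t\,e_\pm(s)=e^{\pm\lambda t}e_\pm(s+t).
\]
Put $f_+=e_+\cdot\nabla f(\gamma)$ and $g_-=e_-\cdot\nabla g(\gamma)$. Then
\[
\{f\circ\Phi_t,\,g\circ\Phi_{-t}\}(\gamma(s))=e^{2\lambda t}f_+(s+t)\,g_-(s-t)+O(e^{-2\lambda t}).
\]
The condition that $f_+$ and $g_-$ have only simple zeros is open and dense. Under it, the function $\max_s|f_+(s+t)g_-(s-t)|$ is positive, continuous and periodic in $t$, so it is bounded below.
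\end{proof}

\subsection*{Purely planar flows}
When $u_3=b_3=0$ there are no transported wave amplitudes. We use instead a balance law for a pseudomomentum, in the sense of \cite{AM}.

Consider planar ideal MHD on the half-cylinder $(x,y)\in\R/\Z\times[0,\infty)$, with $u$ and $b$ tangent to the boundary. Here $\omega$ and $j$ are scalars. The field $\bar b=(y,0)$ is an equilibrium, with $j=-1$. By reflection, its perturbations correspond to symmetric perturbations of a neutral sheet.

Let $X_0$ be a smooth area-preserving diffeomorphism whose displacement $X_0-\mathrm{id}$ is periodic in $x$ and vanishes for large $y$. We take $b_0$ to be the push-forward of $\bar b$ by $X_0$. The velocity $u_0$ is smooth, divergence-free, tangent to the boundary and of bounded support. Let $X(\alpha,a,t)$ be the flow of $u$ composed with $X_0$, and put $\xi=X-(\alpha,a)$. Then $b\circ X=a\,\partial_\alpha X$, and the equation of motion is
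\begin{equation}\label{eq:string}
\xi_{tt}-a^2\xi_{\alpha\alpha}=-(\nabla p)\circ X.
\end{equation}
We consider smooth solutions on $[0,T_*)$ for which $\xi$ and its derivatives decay rapidly in $a$, locally uniformly in time. They exist for a short time by the usual energy estimates with polynomial weights. Define
\[
E=\iint|\xi_t|^2+a^2|\xi_\alpha|^2\,d\alpha\,da,\qquad\Gamma(a)=\int X_t\cdot X_\alpha\,d\alpha,\qquad N=\iint\xi_t\cdot\xi_\alpha\,d\alpha\,da.
\]
The function $\Gamma$ is the circulation of $u$ along the field lines. The proof below shows that all three quantities are conserved.

\begin{theorem}\label{thm:planar}
Suppose that the data satisfy
\begin{equation}\label{eq:open}
N^4>16E^{3/2}\big(\|\Gamma\|_2+E^{1/2}\big)^2\|\Gamma'\|_2.
\end{equation}
Then $\|\omega(t)\|_2+\|j(t)+1\|_2\ge ct^{5/7}$ for $t_0\le t<T_*$.
\end{theorem}

\begin{remark}
Condition \eqref{eq:open} is an open condition on $(X_0,u_0)$, and it holds for data arbitrarily close to the equilibrium. To see this, let $w$ be a compactly supported divergence-free field with $\partial_1w\not\equiv0$, and let $X_0$ be its time-$\varepsilon$ map. Start with the velocity $\varepsilon\partial_1w$, whose circulations are $O(\varepsilon^2)$. Add the field-aligned flow $(k(a)\partial_\alpha X_0)\circ X_0^{-1}$, with $k$ chosen so that $\Gamma=0$. Then $N=\varepsilon^2\|\partial_1w\|_2^2+O(\varepsilon^3)\ne0$.
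\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:planar}]
Put
\[
U(a,t)=\int u_1\circ X\,d\alpha,\qquad m(a,t)=\int|\xi_\alpha|^2\,d\alpha,\qquad Q(t)=\int_0^\infty a\,m\,da.
\]
Multiplying \eqref{eq:string} by $\xi_t$ shows that $E$ is conserved. Multiplying by $X_\alpha$ and integrating in $\alpha$ shows that $\Gamma$ is conserved. The momentum $\int U\,da$ is conserved as well. Since
\begin{equation}\label{eq:GU}
\Gamma-U=\int\xi_t\cdot\xi_\alpha\,d\alpha,
\end{equation}
so is $N$.

We first bound $Q$ from below. Integrate \eqref{eq:GU} in $a$, estimating the left side for $a<\delta$ and the right side for $a>\delta$. This gives
\[
|N|\le\delta^{1/2}\big(\|\Gamma\|_2+E^{1/2}\big)+\delta^{-1/2}(EQ)^{1/2}.
\]
Optimizing in $\delta$, we obtain
\begin{equation}\label{eq:Q}
Q(t)\ge\frac{N^4}{16E(\|\Gamma\|_2+E^{1/2})^2}.
\end{equation}

Let $\tilde\xi_1$ be $\xi_1$ minus its average in $\alpha$, and define
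\[
M(t)=\iint(\omega\circ X)\,\tilde\xi_1\,d\alpha\,da.
\]
The vorticity equation reads $\partial_t(\omega\circ X)=a\,\partial_\alpha(j\circ X)$. The circulation of $b$ along the line labelled $a$ is $a(1+m)$. Stokes' theorem therefore gives
\begin{equation}\label{eq:stokes}
\int\omega\circ X\,d\alpha=-\Gamma',\qquad\int j\circ X\,d\alpha=-\partial_a\big(a(1+m)\big).
\end{equation}
Differentiate $M$, integrate by parts in $\alpha$, and use $a\,\partial_\alpha\xi_1=b_1\circ X-a$. The result is
\[
M'=\int\omega u_1\,dx\,dy+\int_0^\infty\Gamma'U\,da-\lim_{R\to\infty}\bigg(\int_{\{a<R\}}jb_1\,dx\,dy+\int_0^Ra\,\partial_a\big(a(1+m)\big)\,da\bigg).
\]
Now $\omega u_1=\partial_x(u_1u_2)+\frac12\partial_y(u_2^2-u_1^2)$, and the same identity holds for $j$ and $b$. As $b=0$ on the boundary, the first integral in the parentheses is $-R^2/2+o(1)$. The second is $R^2/2-Q+o(1)$. We arrive at the identity
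\[
M'=Q+\frac12\int_{\{y=0\}}u_1^2\,dx+\int_0^\infty\Gamma'U\,da.
\]
The last term is at least $-\|\Gamma'\|_2E^{1/2}$. By \eqref{eq:open} and \eqref{eq:Q}, $M'\ge c>0$.

It remains to bound $M$ by $Z=\|\omega\|_2+\|j+1\|_2$. Integrating the second identity in \eqref{eq:stokes} from $0$ to $a$ gives $am\le a^{1/2}Z$. Hence, for every $\delta>0$,
\[
\int_0^\infty m\,da\le2Z\delta^{1/2}+E\delta^{-2}.
\]
Optimizing in $\delta$ bounds this integral by $CZ^{4/5}$. By Poincar\'e's inequality in $\alpha$, we conclude that
\[
M(0)+ct\le M(t)\le\|\omega\|_2\Big(\int_0^\infty m\,da\Big)^{1/2}\le CZ^{7/5}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} D.~G. Andrews and M.~E. McIntyre. On wave-action and its relatives. {\em J. Fluid Mech.}, 89:647, 1978.

\bibitem{BFV} R.~Beekie, S.~Friedlander, and V.~Vicol. On Moffatt's magnetic relaxation equations. {\em Comm. Math. Phys.}, 390:1311, 2022.

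\bibitem{Bi} D.~Biskamp. {\em Magnetohydrodynamic Turbulence}. Cambridge University Press, 2003.

\bibitem{BG1} Z.~Bradshaw and Z.~Gruji\'c. Energy cascades in physical scales of 3D incompressible magnetohydrodynamic turbulence. arXiv:1211.3083.

\bibitem{BG2} Z.~Bradshaw and Z.~Gruji\'c. On the transport and concentration of enstrophy in 3D magnetohydrodynamic turbulence. {\em Nonlinearity}, 26:2373, 2013.

\bibitem{BDL} E.~Bru\`e and C.~De~Lellis. Anomalous dissipation for the forced 3D Navier--Stokes equations. {\em Comm. Math. Phys.}, 400:1507, 2023.

\bibitem{BS} S.~V. Bulanov and S.~I. Syrovatskii. MHD oscillations and waves near a magnetic null line. {\em Sov. J. Plasma Phys.}, 6:661, 1980.

\bibitem{CKS} R.~E. Caflisch, I.~Klapper, and G.~Steele. Remarks on singularities, dimension and energy dissipation for ideal hydrodynamics and MHD. {\em Comm. Math. Phys.}, 184:443, 1997.

\bibitem{CV} F.~Cardin and C.~Viterbo. Commuting Hamiltonians and Hamilton--Jacobi multi-time equations. {\em Duke Math. J.}, 144:235, 2008.

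\bibitem{CdVV} Y.~Colin de Verdi\`ere and J.~Vey. Le lemme de Morse isochore. {\em Topology}, 18:283, 1979.

\bibitem{CZ} C.~C. Conley and E.~Zehnder. The Birkhoff--Lewis fixed point theorem and a conjecture of V.~I. Arnold. {\em Invent. Math.}, 73:33, 1983.

\bibitem{CM} D.~C\'ordoba and C.~Marliani. Evolution of current sheets and regularity of ideal incompressible magnetic fluids in 2D. {\em Comm. Pure Appl. Math.}, 53:512, 2000.

\bibitem{DE} T.~D. Drivas and T.~M. Elgindi. Singularity formation in the incompressible Euler equation in finite and infinite time. {\em EMS Surv. Math. Sci.}, 10:1, 2023.

\bibitem{DEJ} T.~D. Drivas, T.~M. Elgindi, and I.-J. Jeong. Twisting in Hamiltonian flows and perfect fluids. {\em Invent. Math.}, 238:331, 2024.

\bibitem{EM} T.~M. Elgindi and N.~Masmoudi. $L^\infty$ ill-posedness for a class of equations arising in hydrodynamics. {\em Arch. Ration. Mech. Anal.}, 235:1979, 2020.

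\bibitem{EPS} A.~Enciso and D.~Peralta-Salas. Obstructions to topological relaxation for generic magnetic fields. arXiv:2308.15383.

\bibitem{EP} M.~Entov and L.~Polterovich. $C^0$-rigidity of Poisson brackets. {\em Contemp. Math.}, 512:25, 2010.

\bibitem{GS} M.~Giardi and L.~Sz\'ekelyhidi Jr. Onsager's conjecture for ideal magnetohydrodynamics. arXiv:2609.19506.

\bibitem{HP} J.~Heyvaerts and E.~R. Priest. Coronal heating by phase-mixed shear Alfv\'en waves. {\em Astron. Astrophys.}, 117:220, 1983.

\bibitem{Ho} H.~Hofer. On the topological properties of symplectic maps. {\em Proc. Roy. Soc. Edinburgh Sect. A}, 115:25, 1990.

\bibitem{KS} A.~Kiselev and V.~\v Sver\'ak. Small scale creation for solutions of the incompressible two-dimensional Euler equation. {\em Ann. of Math.}, 180:1205, 2014.

\bibitem{Kn} N.~Knobel. Ideal magnetohydrodynamics around Couette flow: long time stability and vorticity-current instability. Preprint, 2024.

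\bibitem{LM} F.~Lalonde and D.~McDuff. The geometry of symplectic energy. {\em Ann. of Math.}, 141:349, 1995.

\bibitem{MH} J.~A. McLaughlin and A.~W. Hood. MHD wave propagation in the neighbourhood of a two-dimensional null point. {\em Astron. Astrophys.}, 420:1129, 2004.

\bibitem{Po} L.~Polterovich. {\em The Geometry of the Group of Symplectic Diffeomorphisms}. Birkh\"auser, 2001.

\bibitem{RZ} S.~Ren and W.~Zhao. Linear damping of Alfv\'en waves by phase mixing. {\em SIAM J. Math. Anal.}, 49:2101, 2017.

\bibitem{Sch} A.~A. Schekochihin et al. Astrophysical gyrokinetics: kinetic and fluid turbulent cascades in magnetized weakly collisional plasmas. {\em Astrophys. J. Suppl.}, 182:310, 2009.

\bibitem{ST} M.~Sermange and R.~Temam. Some mathematical questions related to the MHD equations. {\em Comm. Pure Appl. Math.}, 36:635, 1983.

\bibitem{SFPM} P.-L. Sulem, U.~Frisch, A.~Pouquet, and M.~Meneguzzi. On the exponential flattening of current sheets near neutral X-points in two-dimensional ideal MHD flow. {\em J. Plasma Phys.}, 33:191, 1985.

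\bibitem{Yu} V.~I. Yudovich. On the loss of smoothness of the solutions of the Euler equations and the inherent instability of flows of an ideal fluid. {\em Chaos}, 10:705, 2000.

\end{thebibliography}

\end{document}
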